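\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}

\title{Exact Thresholds for Creating Cliques in Achlioptas Processes with a Growing Number of Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how quickly a fixed graph can be created in the Achlioptas process on $n$ vertices. In each round $r$ random edges are offered and one of them is selected, where $r\to\infty$ and $r=n^{o(1)}$. Krivelevich and Sp\"ohel determined the threshold for trees, cycles and $K_4$, and larger cliques remained open. We determine the threshold for every clique. For $K_5$, $K_6$ and $K_7$ it is $n^{3/2}r^{-7/8}$, $n^{8/5}r^{-13/15}$ and $n^{5/3}r^{-6/7}$, respectively. For $K_d$ with $d\ge8$ it is
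\[
n^{2-2/(d-1)}\,r^{-1+1/(d-1)}\left(\frac{\log\log r}{\log r}\right)^{1/(d-1)},
\]
so the dependence on $r$ is not a pure power. We also determine the threshold for a class of regular graphs that contains $K_{t,t}$ and the $t$-dimensional hypercube for $t\ge5$, and for almost all graphs. The upper bound uses vertices that lie in unusually many smaller cliques. The lower bound follows from a counting lemma that holds for every strategy.
\end{abstract}

\section{Introduction}

The Achlioptas process is a basic model for the effect of choice on a random graph. A player is offered several random edges in each round and must add one of them to the current graph. Bohman and Frieze \cite{BF} showed that two choices suffice to delay the giant component, and Krivelevich, Lubetzky and Sudakov \cite{KLuS} studied how much choice accelerates Hamiltonicity. For a fixed number of choices, the problem of avoiding a small subgraph was studied by Krivelevich, Loh and Sudakov \cite{KLoS} and solved in general by M\"utze, Sp\"ohel and Thomas \cite{MST}.

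In this paper we consider the opposite problem of creating a fixed graph $H$. The process starts from the empty graph $G_0$ on $[n]$. In round $t$, the player sees $r$ independent uniformly random pairs of vertices and selects one of them, which is added to $G_{t-1}$ to give $G_t$. The selection may depend on the whole past and on additional randomness. A bounded number of choices gains only a constant factor here. Following \cite{KS}, we therefore assume throughout that
\[
r=r(n)\to\infty,\qquad r=n^{o(1)}.
\]
A function $N_0=N_0(H,r,n)$ is a \emph{threshold} if the following two statements hold with probability tending to one. For $N\gg N_0$, some strategy creates a copy of $H$ within $N$ rounds. For $N\ll N_0$, every strategy fails to do so. A threshold is unique up to constant factors.

Krivelevich and Sp\"ohel proved general upper and lower bounds, and found the threshold for trees, cycles and $K_4$. For small cliques their results are as follows.

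\begin{theorem}[Krivelevich--Sp\"ohel \cite{KS}]\label{thm:KS}
We have $N_0(K_3,r,n)=nr^{-2/3}$ and $N_0(K_4,r,n)=n^{4/3}r^{-5/6}$. Moreover,
\[
n^{3/2}r^{-9/10}\le N_0(K_5,r,n)\le n^{3/2}r^{-7/8}.
\]
\end{theorem}

The threshold for $K_d$ with $d\ge5$ was left open. The gap for $K_5$ is recalled by Akhmejanova and Kupavskii \cite{AK}, who treat $K_3$ and $K_4$ in a related semi-random process. A similar gap occurs in the budget-constrained process of Frieze, Krivelevich and Michaeli \cite{FKM}, where Antoniuk, Espuny D\'iaz, Petrova and Stojakovi\'c \cite{AEPS} obtained matching bounds for $K_4$ but not for $K_5$. Our main result settles all remaining cliques in the Achlioptas process.

\begin{theorem}\label{thm:cliques}
The threshold for creating $K_d$ is
\[
N_0(K_d,r,n)=
\begin{cases}
n^{3/2}\,r^{-7/8}, & d=5,\\
n^{8/5}\,r^{-13/15}, & d=6,\\
n^{5/3}\,r^{-6/7}, & d=7,\\[1ex]
n^{2-2/(d-1)}\,r^{-1+1/(d-1)}\left(\dfrac{\log\log r}{\log r}\right)^{1/(d-1)}, & d\ge8.
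\end{cases}
\]
\end{theorem}

The last line is a special case of Theorem~\ref{thm:regular} below, which concerns regular graphs. For a typical graph the logarithmic factor is absent.

\begin{theorem}\label{thm:typical}
For a proportion of the labelled graphs $H$ on $v$ vertices that tends to one as $v\to\infty$, we have
\[
N_0(H,r,n)=n^{2-v/h}\,r^{-1+(v-1)/(2h)},
\]
where $h$ is the number of edges of $H$.
\end{theorem}

We now outline the proof. The player can collect a constant proportion of the offered edges in any set of $O(n^2/r)$ pairs. For the upper bounds we confine some vertices of $H$ to small sets. This is in the spirit of the strategies in \cite{KS}, and we claim no novelty for the upper bounds with $d\le7$. For $d\ge8$, we first build copies of $K_{d-1}$ on $O(n/\sqrt r)$ vertices. We then keep $n/r$ vertices that each lie in about $\log r/\log\log r$ of these copies, and extend only the copies through them.

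For the lower bounds, we replace the selected edges, one at a time, by their conditional expectations. This turns a subgraph count into an integral of a bounded function with mean at most $1/r$, to which a generalized H\"older inequality applies. The difficulty is that later selections may depend on earlier edges in an arbitrary way. We deal with this by sampling later edges at much lower rates than earlier ones, which allows a union bound over all possible futures. The resulting estimate is related to the counting lemmas for sparse random graphs of Conlon, Gowers, Samotij and Schacht \cite{CGSS}. The use of small samples to shorten a union bound is familiar from the work of Conlon and Gowers \cite{CG}.

Section~2 contains the notation and some standard tools. In Section~3 we state the result for regular graphs and prove all three theorems.

\section{Preliminaries}

\subsection{Model and notation}

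All graphs denoted by $H$, $J$ or $F$ are fixed, and implicit constants may depend on them. We write $v_J$ and $e_J$ for the numbers of vertices and edges of $J$, and $e_J(S)$ for the number of edges inside a vertex set $S$. The target graph $H$ has vertex set $V$, and we put
\[
v=v_H,\qquad h=e_H,\qquad \lambda=\frac vh,\qquad \kappa=\frac{\log r}{\log\log r}.
\]
All our target graphs have $\lambda\le1/2$. For any graph $J$, set
\[
\mu_J(S)=|S|-\lambda e_J(S).
\]
We call $J$ \emph{sparse} if $\mu_J(S)>2-\lambda$ whenever $|S|\ge3$. We write $\nu^*(J)$ for the fractional matching number of $J$. A fractional matching is \emph{perfect} if its total weight is $v_J/2$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$.

Fix a strategy and a number $N$ of rounds, and let $p=Nr/\binom n2$. Let $\cF_t$ be the history up to round $t$. For a pair $ab$, define
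\[
\xi_t(ab)=\mathbf 1_{\{ab\in G_t\setminus G_{t-1}\}},\qquad
q_t(ab)=\E[\xi_t(ab)\mid\cF_{t-1}].
\]
Then
\begin{equation}\label{eq:q}
q_t(ab)\le p/N,\qquad \sum_{ab}q_t(ab)\le1.
\end{equation}
Summing over the rounds in which they could be added, we see that any $k$ given pairs all lie in $G_N$ with probability at most $p^k$. Put
\[
f(a,b)=\frac1p\sum_{t\le N}q_t(ab),\qquad f(a,a)=0.
\]
By \eqref{eq:q}, we have $0\le f\le1$, and the mean of $f$ on $[n]^2$ is at most $1/r$.

\begin{remark}
One may instead offer $r$ distinct non-edges in each round. The lower bounds use only \eqref{eq:q}, which then holds with $2p$ in place of $p$. The upper bounds also transfer. Indeed, the distinct non-edges among $r$ independent pairs form a uniformly random set of at most $r$ non-edges, which can be coupled to lie among the $r$ offered ones.
\end{remark}

\subsection{Basic facts}

The first lemma is a consequence of Finner's inequality \cite{Fin}.

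\begin{lemma}\label{lem:finner}
Let $x=(x_u)$ have independent coordinates, and let $\psi_i(x)\in[0,1]$ depend only on the coordinates in a set $A_i$. If $y_i\ge0$ and $\sum_{i:\,u\in A_i}y_i\le1$ for every $u$, then
\[
\E\prod_i\psi_i(x)\le\prod_i\bigl(\E\psi_i(x)\bigr)^{y_i}.
\]
\end{lemma}

We also use the fractional Tutte--Berge formula, see \cite[Chapter~2]{SU}.

\begin{lemma}\label{lem:tutte}
For every graph $J$,
\[
2\nu^*(J)=v_J-\max_{T\subseteq V(J)}\bigl(\operatorname{iso}(J-T)-|T|\bigr),
\]
where $\operatorname{iso}$ denotes the number of isolated vertices.
\end{lemma}

The next two lemmas are standard, and we include their short proofs. The second is a crude form of the extension bounds that go back to Spencer \cite{Spe}.

\begin{lemma}\label{lem:mart}
Let $X_1,\dots,X_N\in[0,M]$ be adapted to a filtration $(\cF_t)$, and let $\theta\ge1$ and $s>0$. With probability at least $1-\exp(-s)$,
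\[
\sum_tX_t\le \exp(\theta)\sum_t\E[X_t\mid\cF_{t-1}]+\frac{Ms}\theta.
\]
\end{lemma}

\begin{proof}
Put $m_t=\E[X_t\mid\cF_{t-1}]$. By convexity,
$\E[\exp(\theta X_t/M)\mid\cF_{t-1}]\le1+\exp(\theta)m_t/M$. Hence $\exp\bigl(\sum_t(\theta X_t-\exp(\theta)m_t)/M\bigr)$ has expectation at most one. Now apply Markov's inequality.
\end{proof}

Unless stated otherwise, we use Lemma~\ref{lem:mart} with $\theta=1$ and bound $\exp(1)$ by $3$.

\begin{lemma}\label{lem:ext}
For each edge $e$ of $J$, let $\Gamma_e$ be a random graph on $[n]$ and let $p_e\in(0,1]$. Suppose that, for all distinct pairs $a_1,\dots,a_k$ and all edges $e_1,\dots,e_k$ of $J$,
\[
\PP(a_i\in\Gamma_{e_i}\text{ for all }i)\le\prod_ip_{e_i}.
\]
Fix $A\subseteq V(J)$ and $\delta>0$. Then w.o.p.\ every injection $A\to[n]$ has at most
\[
n^\delta\max_{A\subseteq S\subseteq V(J)}n^{v_J-|S|}\prod_{e\not\subseteq S}p_e
\]
extensions to an injection $x:V(J)\to[n]$ with $x(e)\in\Gamma_e$ for all $e\not\subseteq A$.
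\end{lemma}

\begin{proof}
Let $Z$ be the number of extensions of a given injection, and let $L$ be the maximum in the statement. To bound $\E Z^k$, choose $k$ maps in turn. For each map, let $S\supseteq A$ be the set of vertices sent to points that have already been used. There are $O_k(n^{v_J-|S|})$ maps with a given $S$, and the edges not inside $S$ are sent to new pairs. Thus $\E Z^k=O_k(L^k)$. Markov's inequality with $k$ arbitrarily large and a union bound complete the proof.
\end{proof}

\section{Main Result and Proof}

For $S\subseteq V$, let $\partial(S)$ be the number of edges of $H$ with exactly one end in $S$.

\begin{definition}
A $\Delta$-regular graph $H$ with $\Delta\ge5$ is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[\textup{(A1)}] We have $\partial(S)\ge2\Delta-1$ whenever $3\le|S|\le v-3$.
\item[\textup{(A2)}] Let $M$ be a matching with $0$, $1$ or $2$ edges, and let $R$ be a set of at most $\Delta$, $\Delta/2$ or $1$ edges, respectively. Then $H-V(M)-R$ has a perfect fractional matching, unless $M=\varnothing$ and $R$ consists of the edges at one vertex.
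\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:regular}
If $H$ is $\Delta$-regular and admissible, then
\[
N_0(H,r,n)=n^{2-2/\Delta}\,r^{-1+1/\Delta}\,\kappa^{-1/\Delta}.
\]
\end{theorem}

If $H$ is $\Delta$-regular, then $\lambda=2/\Delta$, and every subgraph $J$ of $H$ satisfies
\begin{equation}\label{eq:cut}
\Delta\mu_J(S)=\partial(S)+2\bigl(e_H(S)-e_J(S)\bigr).
\end{equation}
Sets of size $2$ or $v-2$ have $\partial(S)\ge2\Delta-2$. Hence, for admissible $H$,
\begin{equation}\label{eq:mu}
\mu_J(S)\ge2-\lambda>1+\lambda\qquad(2\le|S|\le v-2).
\end{equation}

\subsection{The upper bound}

It suffices to find a strategy that succeeds within $O(N_0)$ rounds with probability bounded away from zero, since independent repetitions then handle $N\gg N_0$. In this subsection $p=n^{-\lambda+o(1)}$ is a parameter, and every strategy uses $O(n^2p/r)$ rounds.

\begin{lemma}\label{lem:phase}
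Fix $K\ge1$, and let $D$ be a set of at most $Kn^2/r$ pairs. Apart from an event of probability $o(1)$, the player can obtain within $O_K(n^2p/r)$ rounds a random subset of $D$ that contains each pair independently with probability $p$.
\end{lemma}

\begin{proof}
We may enlarge $D$ so that $|D|=\lfloor Kn^2/r\rfloor$. In each round the player selects the first offered pair in $D$, if there is one. This happens with probability at least $1/2$, and the selected pairs are independent and uniform on $D$. A Poisson number of such samples with mean $-|D|\log(1-p)$ gives the required subset. This mean is of order $n^2p/r$, which tends to infinity.
\end{proof}

We refer to one application of Lemma~\ref{lem:phase} as a \emph{phase}. Given an order $e_1,\dots,e_h$ of the edges of $H$, let $H_i$ be the graph on $V$ with edges $e_1,\dots,e_i$.

\begin{lemma}\label{lem:strategy}
Let $V_u$, $u\in V$, be disjoint subsets of $[n]$, and put
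\[
\Phi_i(S)=p^{e_{H_i}(S)}\prod_{u\in S}|V_u|.
\]
Suppose that $\Phi_h(S)=\Omega(1)$ for every $S\subseteq V$. Suppose also that for each $i$ there is a set $S_i\supseteq e_i$ with $\Phi_{i-1}(S_i)=O(n^2/r)$. Then the player can create $H$ within $O(n^2p/r)$ rounds with probability bounded away from zero.
\end{lemma}

\begin{proof}
For $e_i=uw$, let $\Gamma_i$ be a binomial random bipartite graph of density $p$ between $V_u$ and $V_w$, independently for different $i$. Let $Z$ count the maps $x\in\prod_uV_u$ with $x(e_i)\in\Gamma_i$ for all $i$. Then
\[
\frac{\E Z^2}{(\E Z)^2}\le\sum_{S\subseteq V}\frac1{\Phi_h(S)}=O(1),
\]
so $\PP(Z>0)\ge c$ for some constant $c>0$.

In phase $i$, let $D_i$ be the set of images of $e_i$ under the partite copies of $H_{i-1}[S_i]$ obtained so far. The player obtains $\Gamma_i\cap D_i$, provided that $|D_i|\le Kn^2/r$. Since $\E|D_i|\le\Phi_{i-1}(S_i)$, for large $K$ all phases succeed with probability at least $1-c/2$. On this event, induction on $i$ shows that the player obtains every edge of every copy counted by $Z$.
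\end{proof}

\begin{proposition}\label{prop:upper-small}
The upper bounds in Theorem~\ref{thm:cliques} hold for $d=5,6,7$.
\end{proposition}

\begin{proof}
Let $\tau=5/4$, $2$ or $3$ for $d=5$, $6$ or $7$, respectively, and put $p=n^{-\lambda}r^{\tau/h}$. Choose $A\subseteq V$ with $|A|=d-4$. Take $|V_u|=\lfloor nr^{-\tau/(d-4)}\rfloor$ for $u\in A$, and $|V_u|=\lfloor n/d\rfloor$ otherwise. Then $\Phi_h(V)=\Theta(1)$, while $\Phi_h(S)=n^{\mu_H(S)+o(1)}\to\infty$ for nonempty $S\ne V$.

List the edges that meet $A$ first, and use $S_i=e_i$ for them. For each remaining edge use $S_i=A\cup e_i$. Then $\Phi_{i-1}(S_i)$ has order $n^2r^{-1}$, $n^2r^{-4/3}$ or $n^2r^{-12/7}$, respectively. Lemma~\ref{lem:strategy} applies, and $n^2p/r$ is the claimed threshold.
\end{proof}

The logarithmic factor comes from the following strategy.

\begin{proposition}\label{prop:upper-regular}
The upper bound in Theorem~\ref{thm:regular} holds.
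\end{proposition}

\begin{proof}
Define $p$ by $p^\Delta=r/(\kappa n^2)$, and let $m=\lfloor n/\sqrt r\rfloor$. Fix an edge $zu$ of $H$, put $H'=H-z$, and fix an edge $e$ of $H'$. Note that $H'$ has $\Delta(v-2)/2$ edges. Choose disjoint sets $V_w$, $w\in V$, with $|V_z|=\lfloor n/2\rfloor$ and $|V_w|=m$ for $w\ne z$.

In the first phase, obtain each pair inside $\bigcup_{w\ne z}V_w$ with probability $p$. For $a\in V_u$, let $Z_a$ count the partite copies of $H'-e$ through $a$. Its mean $\zeta$ satisfies
\[
p\zeta=(m^2p^\Delta)^{(v-2)/2}=(1+o(1))\kappa^{-(v-2)/2}.
\]
By \eqref{eq:cut} and \eqref{eq:mu}, we have $\mu_{H'-e}(S)\ge1+\lambda$ whenever $|S|\ge2$. Hence
\[
\frac{\operatorname{Var}Z_a}{\zeta^2}\le\sum_{S\ni u,\ |S|\ge2}n^{1-\mu_{H'-e}(S)+o(1)}=o(1).
\]
Discard every copy that shares at least two vertices with another copy. By \eqref{eq:mu}, the expected number discarded is at most $n^{2(1+\lambda)-(2-\lambda)+o(1)}=n^{3\lambda+o(1)}$. This is $o(m\zeta)$, because $m\zeta=n^{1+\lambda+o(1)}$ and $\lambda<1/2$. Thus, with probability $1-o(1)$, at least $m/2$ vertices of $V_u$ each lie in at least $L=\lfloor\zeta/2\rfloor$ remaining copies. Keep exactly $L$ copies through each such vertex.

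The kept copies have distinct images of $e$. In the second phase, obtain each of these pairs with probability $p$. The numbers of completed copies of $H'$ through the chosen vertices are independent with law $\operatorname{Bin}(L,p)$, and $\kappa^{-v/2}\le Lp\le1$. Put $\ell=\lfloor\kappa/(4v)\rfloor$. Since $\kappa\log\kappa\le\log r$ for large $r$,
\[
\PP(\operatorname{Bin}(L,p)=\ell)\ge\Bigl(\frac{Lp}\ell\Bigr)^\ell(1-p)^L\ge\frac14\kappa^{-v\ell}\ge\frac14r^{-1/4}.
\]
As $mr^{-1/4}\gg n/r\to\infty$, with probability $1-o(1)$ there is a set $U\subseteq V_u$ of $\lfloor n/r\rfloor$ vertices, each in $\ell$ completed copies. Let $\mathcal K$ be the family of these $k=\ell|U|$ copies. Any two of them share at most one vertex.

Next obtain each pair between $V_z$ and $U$ with probability $p$. For every other edge $zw$ of $H$, use one phase for the pairs $bx_w$ such that $b\in V_z$, $x\in\mathcal K$ and $bx_u$ has been obtained. The expected number of these pairs is at most $nkp=o(n^2/r)$. As in Lemma~\ref{lem:strategy}, we may couple these phases with independent binomial random graphs of density $p$. In those graphs, a given $b\in V_z$ completes some member of $\mathcal K$ to a copy of $H$ with probability at least
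\[
kp^\Delta-k^2p^{2\Delta-1}=\Omega(1/n),
\]
since $kp^\Delta=\Theta(1/n)$ and $np\to\infty$. These events are independent for different $b$, so one of them occurs with probability bounded away from zero.
\end{proof}

\subsection{First moment estimates for an arbitrary strategy}

We return to the notation of Section~2.1, and assume that $p=n^{-\lambda+o(1)}$. For a graph $J$ with ordered edges, let $\cX(J)$ be the set of injections $x:V(J)\to[n]$ such that the images of the edges lie in $G_N$ and were added in the given order. Subgraphs inherit the order.

Let $\cW$ be the set of functions $[n]\to\{0,1/n,\dots,1\}$, so that $\log|\cW|=O(n\log n)$. Let $\cW_0$ consist of those $\varphi\in\cW$ with $\sum_a\varphi(a)\le\lceil3n/r\rceil$. For $B\subseteq V(J)$, define
\[
\rho(J,B)=\frac1{n^{v_J}p^{e_J}}\ \max_{(\varphi_u)\in\cW_0^B}\ \sum_{x\in\cX(J)}\prod_{u\in B}\varphi_u(x_u),
\qquad \rho(J)=\rho(J,\varnothing).
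\]
We write $w(x)=\prod_{u\in B}\varphi_u(x_u)$. Since $\rho\le n^{O(1)}$ always, the bounds below that hold w.o.p.\ also hold in expectation.

Let $g(a)$ be obtained by rounding $\min\{1,\ r^{-1}+n^{-1}\sum_bf(a,b)\}$ up to a multiple of $1/n$. Then $g\in\cW_0$. If $e$ is the last edge of $J$, taking conditional expectations in the round in which it is added gives
\[
\E|\cX(J)|\le p\,\E\sum_{x\in\cX(J-e)}f(x(e)).
\]
Consequently,
\begin{align}
\E\rho(J)&\le\E\rho(J-e),\label{eq:drop}\\
\E\rho(J)&\le\E\rho(J-z,\{u\})\qquad\text{if $e=zu$ and $z$ has degree one in $J$.}\label{eq:leaf}
\end{align}

The following counting lemma is the main tool.

\begin{proposition}\label{prop:count}
If $J$ is sparse and $B\subseteq V(J)$, then w.o.p.
\[
\rho(J,B)=O\bigl(r^{-|B|-\nu^*(J-B)}\bigr).
\]
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_k$ be the edges of $J$, and put $\Phi=n^{v_J}p^k$. Fix a small $\eta>0$ and let $\varepsilon_i=n^{-i\eta}$. Give each pair $ab$ an independent uniform mark $U(ab)\in[0,1]$, independent of the process. Define
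\[
\Gamma_i=\{ab\in G_N:U(ab)\le\varepsilon_i\},\qquad
\xi^i_t(ab)=\varepsilon_i^{-1}\xi_t(ab)\mathbf 1_{\{U(ab)\le\varepsilon_i\}}.
\]
Let $\cF'_t$ be generated by $\cF_t$ and the marks of the edges of $G_t$. Then $\E[\xi^i_t(ab)\mid\cF'_{t-1}]=q_t(ab)$.

Choose the maximizing weights $(\varphi_u)$ as a function of the unmarked process. For $0\le i\le k$, set
\[
Z_i=\sum_xw(x)\sum_{t_1<\dots<t_k\le N}\ \prod_{l\le i}q_{t_l}(x(e_l))\prod_{l>i}\xi^l_{t_l}(x(e_l)),
\]
where $x$ ranges over all injections. Averaging over the marks gives
\begin{equation}\label{eq:Z0}
\E[Z_0\mid\cF_N]=\Phi\,\rho(J,B).
\end{equation}
To bound $Z_k$, drop the order of the times and apply Lemma~\ref{lem:finner}. We use weight one on each $\varphi_u$ and an optimal fractional matching on the edges of $J-B$. This gives
\begin{equation}\label{eq:Zk}
Z_k\le p^k\sum_xw(x)\prod_lf(x(e_l))\le\Phi\,(4/r)^{|B|}\,r^{-\nu^*(J-B)}.
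\end{equation}
We claim that, for each $1\le i\le k$, w.o.p.
\begin{equation}\label{eq:step}
Z_{i-1}\le3Z_i+n^{-\eta/2}\Phi.
\end{equation}

Collecting terms according to $t_i$ and $x(e_i)$, we can write
\[
Z_{i-1}=\sum_t\sum_{ab}\xi^i_t(ab)W_t(ab),\qquad
Z_i=\sum_t\sum_{ab}q_t(ab)W_t(ab).
\]
Here $W_t$ is determined by $q_1,\dots,q_{t-1}$ and the following data $D$: the weights $(\varphi_u)$, and the edges of $\Gamma_l$ for $l>i$ together with the rounds in which they were added. For any deterministic value of $D$, the same formula defines an $\cF'_{t-1}$-measurable function $W_t^D$.

By Chernoff's inequality, w.o.p.\ $|\Gamma_l|\le2\varepsilon_lN$ for all $l$. On this event $D$ belongs to a deterministic family whose size has logarithm
\[
O\bigl((n+\varepsilon_{i+1}N)\log n\bigr)=n^{2-\lambda-(i+1)\eta+o(1)}.
\]
Next apply Lemma~\ref{lem:ext} to the edges $e_l$ with $l>i$, using $A=e_i$, densities $p\varepsilon_l$ and $\delta=\eta/8$. Since $\sum_tq_t(ab)\le p$, we obtain that w.o.p., for all $t$ and $ab$,
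\[
\frac{W_t(ab)}{\varepsilon_i}\le2n^{\eta/8}\,\Phi\Bigm/\min_{S\supseteq e_i}\Bigl(n^{|S|}\prod_{l\ge i,\ e_l\subseteq S}p\varepsilon_l\Bigr).
\]
For $S=e_i$, the expression in the minimum is $n^{2-\lambda-i\eta+o(1)}$. For larger $S$ it is at least $n^{\mu_J(S)-k^2\eta-o(1)}$. This exceeds $n^{2-\lambda}$ if $\eta$ is small, because $J$ is sparse. Thus w.o.p.\ $W_t(ab)\le\varepsilon_iM$ for all $t$ and $ab$, where
\[
M=\Phi\,n^{-(2-\lambda)+i\eta+\eta/4}.
\]

For each deterministic $D$ in the family, apply Lemma~\ref{lem:mart} to
\[
X_t=\sum_{ab}\xi_t^i(ab)\min\{W^D_t(ab),\varepsilon_iM\}\in[0,M],
\qquad s=n^{2-\lambda-(i+1)\eta+\eta/4}.
\]
By a union bound, w.o.p.\ the conclusion holds for all these $D$ at once. In particular it holds for the actual data, for which the truncation has no effect. Since $Ms=n^{-\eta/2}\Phi$, this proves \eqref{eq:step}.

As $r=n^{o(1)}$, \eqref{eq:Zk} and \eqref{eq:step} give $Z_0=O(\Phi r^{-|B|-\nu^*(J-B)})$ w.o.p. Since $Z_0\le n^{O(1)}$ always, the same bound holds w.o.p.\ for $\E[Z_0\mid\cF_N]$. The result follows from \eqref{eq:Z0}.
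\end{proof}

The next proposition removes the final edges of a graph that is not sparse.

\begin{proposition}\label{prop:peel}
Let $e$ be the last edge of $J$, and let $B\subseteq V(J)$. There is $\delta>0$ such that the following hold w.o.p.
\begin{enumerate}
\item[\textup{(i)}] If $\mu_J(S)>1$ for all $S\supseteq e$, then $\rho(J,B)\le3\rho(J-e,B)+n^{-\delta}$.
\item[\textup{(ii)}] Suppose that $\mu_J(S)>1+\lambda$ whenever $|S|\ge2$. Suppose also that $e=zu$, where $z,u\notin B$ and $z$ has degree at most two in $J$. Then
\[
\rho(J,B)\le12\rho(J-z,B\cup\{u\})+n^{-\delta}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Phi=n^{v_J}p^{e_J}$. For fixed weights, let $X_t$ be the total weight of the members of $\cX(J)$ completed in round $t$. Under either hypothesis, Lemma~\ref{lem:ext} with $A=e$ gives a constant $c>0$ such that w.o.p.\ $X_t\le\Phi n^{-1-2c}$ for all $t$ and all weights. Truncate at this value and apply Lemma~\ref{lem:mart} with $s=n^{1+c}$. A union bound over $\cW_0^B$ shows that w.o.p., for all weights,
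\begin{equation}\label{eq:peel}
\sum_{x\in\cX(J)}w(x)\le3p\sum_{x\in\cX(J-e)}w(x)f(x(e))+n^{-c}\Phi.
\end{equation}
Since $f\le1$, part (i) follows. If $z$ has degree one, then (ii) follows by summing over $x_z$, because $\sum_bf(x_u,b)\le ng(x_u)$.

Suppose that $z$ has a second neighbour $u'$. For $a\in[n]$, let $U_a$ be the set of all $a'$ such that
\[
\sum_{b:\ a'b\in G_N}f(a,b)>4np\,g(a).
\]
By Lemma~\ref{lem:mart} with $M=2$ and a union bound, w.o.p.\ all $U\subseteq[n]$ and $\psi\in\cW$ satisfy
\[
\sum_{a'\in U}\ \sum_{b:\ a'b\in G_N}\psi(b)\le3p|U|\sum_b\psi(b)+O(n\log n).
\]
Take $U=U_a$, and let $\psi$ be $f(a,\cdot)$ rounded up to multiples of $1/n$. Then $\sum_b\psi(b)\le ng(a)$. Since $g(a)\ge1/r$, we obtain $|U_a|=O(p^{-1}r\log n)$. Hence there are at most $n^{1+\lambda+o(1)}$ pairs $(a,a')$ with $a'\in U_a$.

By the hypothesis on $\mu_J$ and Lemma~\ref{lem:ext} with $A=\{u,u'\}$, the maps with $x_{u'}\in U_{x_u}$ contribute at most $n^{-c'}\Phi$ to the right side of \eqref{eq:peel}, for some $c'>0$. For the other maps, summing $f(x(e))$ over $x_z$ gives at most $4np\,g(x_u)$, and the restriction of $x$ lies in $\cX(J-z)$. Since $g\in\cW_0$, this proves (ii).
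\end{proof}

\subsection{The lower bound}

Let $N\ll N_0$. Increasing $N$ if necessary, we may assume that $N\ge N_0/r$, so that $p=n^{-\lambda+o(1)}$. Fix an order $e_1,\dots,e_h$ of the edges of $H$. There are finitely many orders, so it suffices to prove that $\E|\cX(H)|\to0$. By \eqref{eq:drop}, for every $j$,
\begin{equation}\label{eq:first}
\E|\cX(H)|\le n^vp^h\,\E\rho(H_j).
\end{equation}

Let $F=H_i$ be the last sparse graph in the sequence $H_0,H_1,\dots,H_h$. We have $i<h$, since $\mu_H(V)=0$. Choose $S$ with $|S|\ge3$ and $\mu_{H_{i+1}}(S)\le2-\lambda$, and let $R=E(H[S])\setminus E(F)$. Then $e_{i+1}\in R$, and
\begin{equation}\label{eq:SR}
\mu_H(S)+\lambda|R|\le2.
\end{equation}
If $H$ is $\Delta$-regular, this says that $\partial(S)+2|R|\le2\Delta$. Under (A1), only three cases are possible:
\begin{equation}\label{eq:cases}
\begin{aligned}
&\text{(a)}\quad S=V\text{ and }|R|\le\Delta;\\
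&\text{(b)}\quad S=V\setminus\{z\}\text{ and }|R|\le\Delta/2;\\
&\text{(c)}\quad S=V\setminus\{y,z\},\ yz\in E(H)\text{ and }|R|=1.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Proposition~\ref{prop:upper-regular}, only the lower bound remains. We have
\begin{equation}\label{eq:psmall}
n^2p^\Delta=o(r/\kappa),\qquad n^vp^h=(n^2p^\Delta)^{v/2}=o(r^{v/2}).
\end{equation}
Thus we are done whenever $\E\rho(H_j)=O(r^{-v/2})$ for some $j$. By Proposition~\ref{prop:count}, this holds if $F$ has a perfect fractional matching.

In case (a), $R$ cannot consist of the edges at a vertex $z$, since then $\mu_F(V\setminus\{z\})=1$ and $F$ would not be sparse. Hence $F$ has a perfect fractional matching by (A2).

In cases (b) and (c), let $j$ be the first index for which $H_j$ contains a matching that covers $V\setminus S$. If $j\le i$, then (A2) again gives a perfect fractional matching of $F$. So assume that $j>i$. Since $e_{i+1}\subseteq S$, we have $j\ge i+2$.

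In case (b), $e_j=zu$ is the first edge at $z$. In case (c), either one of $y,z$ is isolated in $H_{j-1}$, or both have degree one there with the same neighbour. After exchanging $y$ and $z$ if necessary, we may write $e_j=zu$ and assume that one of the following holds:
\begin{enumerate}
\item[(I)] $z$ is isolated in $H_{j-1}$;
\item[(II)] $y$ and $z$ both have degree one in $H_{j-1}$.
\end{enumerate}
Case (b) is included in (I). If we are in case (c) and $u\ne y$, then $H_{j-1}$ contains an edge $yu'$ with $u'\notin\{u,z\}$. We let $yu'$ denote the first such edge.

\medskip\noindent\emph{Claim.} Let $J=H_l-z$, where $i\le l<j$. Suppose that $J\ne H-z$, and that $J$ contains $yu'$ when this edge is defined. Then w.o.p.
\begin{equation}\label{eq:claim}
\rho(J,\{u\})=O(r^{-v/2}).
\end{equation}

By \eqref{eq:cut} and \eqref{eq:mu}, every subgraph of $J$ has $\mu>1$ on all sets of size at least two. We may therefore use Proposition~\ref{prop:peel}(i) to remove the edges of $J$ outside $F$, starting with the last. If $yu'$ is undefined or lies in $F$, we continue until we reach $F-z$. By (A2), with $M=\{zu\}$ or $M=\{zu,yu'\}$, we have $\nu^*(F-z-u)=(v-2)/2$. Proposition~\ref{prop:count} now gives \eqref{eq:claim}.

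Otherwise, we pause when $yu'$ is the last remaining edge. At this point $y$ has degree at most two. Adding $y$ to a set increases $\mu$ by at least $1-2\lambda>0$, so \eqref{eq:mu} implies the hypothesis of Proposition~\ref{prop:peel}(ii). We apply it to delete $y$ and replace $\{u\}$ by $\{u,u'\}$, and then continue with part (i) until we reach $F[S]$. By (A2), $\nu^*(F[S]-u-u')=(v-4)/2$. Proposition~\ref{prop:count} again gives \eqref{eq:claim}, and the claim is proved.

\medskip
In situation (II), both $y$ and $z$ have degree at most two in $H_j$. As above, Proposition~\ref{prop:peel}(ii) applies to $H_j$. Together with the claim for $l=j-1$, it gives $\E\rho(H_j)=O(r^{-v/2})$. In situation (I), the same bound follows from \eqref{eq:leaf} and the claim, unless $H_{j-1}-z=H-z$.

It remains to treat the orders in which $H'=H-z$ is completed before any edge at $z$ is added. The maximum defining $\rho(H',\{u\})$ is attained by the indicator of a set $U$ of size $\lceil3n/r\rceil$. Let $Y_U$ count the $x\in\cX(H')$ with $x_u\in U$. By \eqref{eq:leaf} and \eqref{eq:first},
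\begin{equation}\label{eq:lastvertex}
\E|\cX(H)|\le np^\Delta\,\E\max_UY_U.
\end{equation}

For fixed $U$, let $X_t$ be the number of these maps completed in round $t$, truncated at $v!$. If the truncation is active, each map completed in that round shares at least two vertices with a copy of $H'$ on a different vertex set. Since $\mu_H(V\setminus\{z\})=1$, \eqref{eq:mu} shows that the expected number of maps with this property is at most $n^{2-(2-\lambda)+o(1)}=o(n/r)$. This bound does not depend on $U$.

The claim applies with $l=j-2$. Indeed, if $yu'$ is defined, it is one of the first two of the $\Delta-1$ edges of $H'$ at $y$. Hence, by \eqref{eq:psmall}, w.o.p.\ all $U$ satisfy
\[
\sum_t\E[X_t\mid\cF_{t-1}]\le n^{v-1}p^{h-\Delta}\rho(H_{j-2}-z,\{u\})
=O\bigl(n(n^2p^\Delta)^{(v-2)/2}r^{-v/2}\bigr)=O(n/r).
\]
There are $\exp(O((n/r)\log r))$ choices of $U$. Apply Lemma~\ref{lem:mart} with $\theta=\frac12\log\log r$ and $s=C(n/r)\log r$, where $C$ is a large constant. We find that w.o.p., for all $U$,
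\[
\sum_tX_t=O\Bigl(\frac nr\sqrt{\log r}+\frac nr\,\frac{\log r}{\log\log r}\Bigr)=O(\kappa n/r).
\]
Thus $\E\max_UY_U=O(\kappa n/r)$. By \eqref{eq:psmall} and \eqref{eq:lastvertex}, we conclude that $\E|\cX(H)|=O(\kappa n^2p^\Delta/r)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
\emph{The case $d\ge8$.} We check that $K_d$ is admissible. Property (A1) holds because $3(d-3)\ge2d-3$. Suppose that deleting a set of edges from $K_k$ destroys all perfect fractional matchings. By Lemma~\ref{lem:tutte}, there are disjoint sets $I,T$ with $|I|=a\ge1$ and $|T|=a-1$ such that all edges meeting $I$ but not $T$ were deleted. The number of these edges is
\[
\binom a2+a(k-2a+1).
\]
This is concave in $a$ on $[1,(k+1)/2]$. It is therefore at least $\min\{k-1,(k^2-1)/8\}$, and for $a\ge2$ it is at least $\min\{2k-5,(k^2-1)/8\}$. For $k=d$ the second bound exceeds $d-1$. For $k=d-2$ and $k=d-4$ the first bound exceeds $(d-1)/2$ and $1$, respectively. This proves (A2), and Theorem~\ref{thm:regular} applies.

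For $d\le7$, the upper bounds are given by Proposition~\ref{prop:upper-small}.

\smallskip\noindent\emph{The case $d=7$.} Here $n^7p^{21}=o(r^3)$, so it suffices to find $j$ with $\E\rho(H_j)=O(r^{-3})$. Property (A1) holds, so \eqref{eq:cases} applies. The edges of $K_7$ split into seven matchings of size three, and those of $K_6$ split into five. Thus in cases (a) and (b) we have $\nu^*(F)\ge3$, and Proposition~\ref{prop:count} applies.

In case (c), $F[S]$ is $K_5$ with one edge removed. It has a matching of size two after the deletion of any vertex. Let $e_j=zu$, with $z\notin S$, be the first edge not inside $S$. If $j\le i$, then $\nu^*(F)\ge3$. Otherwise $j=i+2$. By \eqref{eq:leaf}, Proposition~\ref{prop:peel}(i) and Proposition~\ref{prop:count},
\[
\E\rho(H_j)\le\E\rho(H_{i+1}-z,\{u\})=O\bigl(r^{-1-\nu^*(F-z-u)}\bigr)=O(r^{-3}).
\]

\smallskip\noindent\emph{The case $d=6$.} Here $n^6p^{15}=o(r^2)$. Let $H_j$ be the first graph in the sequence with two disjoint edges. Apart from isolated vertices, it is a star or a triangle with one further edge, so it has at most one cycle. Hence every set $A$ with $|A|\ge3$ has $\mu_{H_j}(A)\ge3|A|/5>8/5=2-\lambda$. Thus $H_j$ is sparse, and Proposition~\ref{prop:count} gives $\E\rho(H_j)=O(r^{-2})$.

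\smallskip\noindent\emph{The case $d=5$.} Here $\lambda=1/2$ and $n^4p^8=o(r)$. We first bound the number $T$ of triangles in $G_N$. The graph $K_{2,3}$ is sparse and has $\nu^*=2$. By Proposition~\ref{prop:count}, the expected number of its copies is $O(n^5p^6r^{-2})=o(n^2/r)$. Let $c(ab)$ be the number of common neighbours of $a$ and $b$ in $G_N$. Using $c\le2+\binom c3$ and \eqref{eq:q}, we obtain
\begin{equation}\label{eq:triangles}
\E T\le\E\sum_t\sum_{ab}q_t(ab)c(ab)\le2N+p\,\E\sum_{ab}\binom{c(ab)}3=O(n^2p/r).
\end{equation}

Let $H_j$ be the first graph in the sequence whose edges do not form a star. If it is a forest, then it is sparse and has two disjoint edges. In this case \eqref{eq:first} gives $\E|\cX(H)|=O(n^5p^{10}r^{-2})=o(1)$. Otherwise $H_j$ consists of a triangle, $j-3$ pendant edges and $5-j$ isolated vertices. By Lemma~\ref{lem:mart}, w.o.p.\ all degrees in $G_N$ are at most $4np$. Hence \eqref{eq:first} and \eqref{eq:triangles} give
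\[
\E|\cX(H)|=O\Bigl(p^{10-j}\cdot\frac{n^2p}r\cdot(np)^{j-3}n^{5-j}\Bigr)=O(n^4p^8/r)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Almost all graphs on $v$ vertices are not regular. By Chernoff's inequality and a union bound, almost all have every degree in $[0.495v,0.505v]$ and satisfy
\begin{equation}\label{eq:quasi}
\Bigl|\#\{(a,b)\in A\times B:ab\in E(H)\}-\tfrac12|A||B|\Bigr|\le v^2/1000\qquad(A,B\subseteq V).
\end{equation}
Fix a graph with these properties, with $v$ large. Its average degree is $2/\lambda$.

For a set $A$ of size $a$, put $t=v-a$. We have $\mu_H(A)\ge a-\lambda a^2/2$. Counting the edges that meet $V\setminus A$ also gives $\mu_H(A)\ge\lambda(0.495vt-t^2/2)-t$. Consequently,
\begin{equation}\label{eq:mu-typical}
\mu_H(A)\ge0.76\min\{a,t\}\qquad\text{if }\min\{a,t\}\le v/10.
\end{equation}
For all other sets, \eqref{eq:quasi} gives $\mu_H(A)\ge v/20$.

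For the upper bound, choose a vertex $z$ of degree less than $2/\lambda$. Then $\mu_H(V\setminus\{z\})=\lambda\deg(z)-1<1$. Define $p$ by $n^vp^h=r^{(v-1)/2}$. Take $|V_z|=\lfloor n/2\rfloor$ and $|V_u|=\lfloor n/\sqrt r\rfloor$ for $u\ne z$, and list the edges at $z$ last. Lemma~\ref{lem:strategy} applies with $S_l=V$ for the edges $e_l$ at $z$, and with $S_l=e_l$ for the other edges.

For the lower bound we have $n^vp^h=o(r^{(v-1)/2})$. By \eqref{eq:SR} and the estimates on $\mu_H$, we have $|S|\ge v-2$ and $|R|\le0.505v$. Moreover, $|R|\le0.32v$ if $S\ne V$.

Let $A\subseteq S$ with $|A|\ge v-3$, and let $T\subseteq A$. Suppose that the set $I$ of isolated vertices of $F[A]-T$ satisfies $|I|>|T|$. Then $|A\setminus T|\ge0.49v$, and all edges of $H$ between $I$ and $A\setminus T$ lie in $R$. By \eqref{eq:quasi}, this forces $|I|<0.01v$. Each vertex of $I$ therefore meets at least $0.48v$ edges of $R$. Hence $|I|=1$ and $S=V$. By Lemma~\ref{lem:tutte}, it follows that $\nu^*(F)\ge(v-1)/2$ if $S=V$, and that $F[A]$ has a perfect fractional matching if $S\ne V$.

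If $|S|\ge v-1$, then $\nu^*(F)\ge(v-1)/2$, and Proposition~\ref{prop:count} and \eqref{eq:first} finish the proof. If $|S|=v-2$, let $e_j=zu$, with $z\notin S$, be the first edge not inside $S$. We have $\nu^*(F[S\setminus\{u\}])\ge(v-3)/2$. If $j\le i$, then again $\nu^*(F)\ge(v-1)/2$. Otherwise apply \eqref{eq:leaf}, and then remove $e_{j-1},\dots,e_{i+1}$ by Proposition~\ref{prop:peel}(i). Its hypothesis holds because these graphs have all their edges in $S$, and $\mu_H>1$ on the subsets of $S$ of size at least two. Proposition~\ref{prop:count} with $B=\{u\}$ gives $\E\rho(H_j)=O(r^{-(v-1)/2})$, as required.
\end{proof}

For bipartite graphs, property (A2) follows from (A1).

\begin{corollary}\label{cor:bip}
The conclusion of Theorem~\ref{thm:regular} holds for every bipartite $\Delta$-regular graph with $\Delta\ge5$ that satisfies \textup{(A1)}. In particular, for $t\ge5$, both $K_{t,t}$ and the $t$-dimensional hypercube have threshold
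\[
n^{2-2/t}\,r^{-1+1/t}\left(\frac{\log\log r}{\log r}\right)^{1/t}.
\]
\end{corollary}

\begin{proof}
Let $A$ and $B$ be the vertex classes. Let $M$ and $R$ be as in (A2), and suppose that $H-V(M)-R$ has no perfect matching. By Hall's theorem, there are a nonempty set $I\subseteq A\setminus V(M)$ and a set $T\subseteq B$ with $|T|=|I|-1+|M|$ such that all edges from $I$ to $B\setminus T$ lie in $R$. If there are $a$ such edges, then $T$ sends $a+(|M|-1)\Delta$ edges to $A\setminus I$. Thus
\[
\partial(I\cup T)=2a+(|M|-1)\Delta\le\Delta+2<2\Delta-2.
\]
If $|M|\in\{1,2\}$, then $2\le|I\cup T|\le v-2$, which contradicts \eqref{eq:cut} and (A1) together with the bound $\partial\ge2\Delta-2$ for sets of size $2$ or $v-2$. If $M=\varnothing$, then $|I\cup T|$ is odd, so it equals $1$ or $v-1$. In this case $a\ge\Delta$, and $R$ consists of the edges at one vertex. This proves (A2).

It remains to check (A1) for the two examples. In $K_{t,t}$, a set of size $s$ has $\partial\ge s(t-s/2)$. In the hypercube, the edge-isoperimetric inequality gives $\partial\ge s(t-\log_2s)$. Both bounds are concave in $s$ and at least $2t-1$ at $s=3$ and at $s=v/2$.
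\end{proof}

\section*{Further Work}

We have not determined the threshold for every graph. Proposition~\ref{prop:count} and Lemma~\ref{lem:strategy} give bounds for many other graphs. However, an edge order may complete a dense part of $H$ early and leave many edges outside it, whereas Proposition~\ref{prop:peel} recovers a factor $1/r$ from a later edge only when one of its ends has degree at most two. A general formula would need a counting lemma for such orders. It would also be interesting to know which logarithmic factors can occur, and whether some connected graph with a cycle and no vertex of degree one has a sharp threshold in this process.

The assumption $r=n^{o(1)}$ is used to absorb error terms of relative size $n^{-\delta}$. We have not treated polynomially growing $r$.

\end{document}
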